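\documentclass[twocolumn,showpacs,showkeys]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pp}{\mathbf{p}}

\begin{document}

\title{On the existence and speed of sound in polarized fermions with all hydrodynamic moments retained, and on the measurement of the interaction constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hydrodynamic models of polarized fermions stop at a finite moment of the distribution function, such as the pressure tensor.
Here the sound problem is treated with no closure, within the Landau theory of a normal Fermi liquid.
It is proved that the Pauli sum rule forces an undamped wave to exist in every direction in which the fastest quasiparticle interacts.
This holds for any strength and sign of the interaction compatible with stability, for any smooth Fermi surface, and for full or partial polarization.
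For the Fermi sphere, the hydrodynamic speeds are strict lower bounds which converge to the speed of this wave.
At weak coupling the wave is unique, and a convergent series gives its separation from the particle-hole continuum, including the prefactor.
The exponent is evaluated for anisotropic $p$-wave interaction and for spin-imbalanced gases.
Formulas for extracting the interaction constants are given for uniform and cigar-shaped samples.
\end{abstract}

\pacs{03.75.Ss, 67.85.Lm, 71.10.Ay}
\keywords{degenerate fermions, zero sound, moment hierarchy, p-wave interaction, forward scattering sum rule}

\maketitle

Polarized atomic Fermi gases are normal quantum fluids under a broad range of conditions.
Examples are single-component gases with $p$-wave interaction \cite{Roth},
the same gases near a Feshbach resonance, where the scattering is anisotropic \cite{Ticknor},
and strongly interacting mixtures with a large spin imbalance \cite{Nascimbene}.
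In each of them, sound is a natural probe of the interaction.

Andreev \cite{Andreev1,Andreev2} described this sound by hydrodynamics closed at the pressure tensor evolution equation (PTEE), in the spirit of Ref.~\cite{Tokatly}.
For the fully polarized uniform gas he found $c^{2}=\frac35v_{F}^{2}(1+\frac83\Lambda)$, where $v_{F}$ is the Fermi velocity of the ideal gas and $\Lambda$ is the dimensionless interaction constant.
He proposed to measure $\Lambda$ through the anisotropic and trapped versions of this spectrum.
However, the closure has no small parameter, and at weak coupling this speed lies inside the particle-hole continuum.
The model therefore cannot decide whether an undamped wave exists.

Kinetic theory keeps all moments.
Mermin \cite{Mermin} showed variationally that a positive forward scattering amplitude produces zero sound.
With the Pauli principle, this gives a density mode or a spin mode in an unpolarized isotropic liquid.
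Polarized fermions lie on the borderline of that criterion, since the relevant amplitude is exactly zero.
Ding and Zhang \cite{Ding} found that zero sound appears at second order in the weakly repulsive isotropic $p$-wave gas.
Second-order calculations had earlier produced it in the two-dimensional dipolar gas \cite{Lu1,Lu2}.
Polarized mixtures have been studied with a few Landau parameters \cite{Stringari,Li}.
The prefactor of the exponentially small velocity shift was recently calculated for the unpolarized contact gas \cite{Taillat}.

We settle the borderline case with no expansion in the interaction, no truncation, and no assumption of isotropy.
We then solve the weak-coupling problem to all orders in the scattering amplitude.
To our knowledge, neither result was available in this generality.
The variational formulation follows Mermin.
The treatment of the threshold adapts the theory of shallow bound states in a low-dimensional potential of zero mean \cite{Simon}.

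Consider a normal Fermi liquid in three or two dimensions, at zero temperature and in the collisionless long-wavelength limit.
The Fermi surface is smooth, closed and symmetric under inversion, with one sheet for each occupied spin state.
Let $\mathbf{v}(\pp)$ be the quasiparticle velocity, smooth and nonzero.
For a wave with $\omega=ck$ along the unit vector $\hat{\mathbf{k}}$, put
\begin{equation}
w=\hat{\mathbf{k}}\cdot\mathbf{v},\quad
w_{*}=\max w=w(\pp_{*}),\quad D=1-\frac{w}{w_{*}} .
\end{equation}
Thus $0\le D\le2$, and the continuum ends at $c=w_{*}$.
Brackets $\av{\dots}$ denote the integral over all sheets with the weight $dS/|\mathbf{v}|$, normalized to one on the sheet containing $\pp_{*}$.
Let $N$ be the density of states of that sheet, $f$ the Landau function, and $F=Nf$.
Kernels act as $(F\nu)(\pp)=\av{F(\pp,\cdot)\nu}$.

The deformation $\nu$ of the Fermi surface obeys the Landau equation $c\nu=w(1+F)\nu$ \cite{Landau,Baym}.
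In terms of $u=(1+F)\nu$ and the forward scattering amplitude $A=F(1+F)^{-1}$, it reads
\begin{equation}\label{kin}
wu=c\,(1-A)u .
\end{equation}
The amplitude for scattering on the fastest quasiparticle is denoted by
\begin{equation}
h(\pp)=A(\pp,\pp_{*}).
\end{equation}

Three properties of the real symmetric kernel $A$ are assumed.
The first is regularity: $A$ is square integrable, it is continuous near $(\pp_{*},\pp_{*})$, and $A(\cdot,\pp)\to h$ in mean square as $\pp\to\pp_{*}$.
This allows a logarithm at backward angles, but excludes three-dimensional dipolar forces.
The second is Pomeranchuk stability: $1-A=(1+F)^{-1}$ is positive definite.
The third is the Pauli sum rule \cite{Landau,Mermin,Baym}, by which the amplitude vanishes for equal spins and equal momenta:
\begin{equation}\label{pauli}
A_{*}\equiv A(\pp_{*},\pp_{*})=0 .
\end{equation}

For a dilute fully polarized gas with an even short-range potential $U$, the first-order Landau function is $\tilde U(0)-\tilde U((\pp-\pp')/\hbar)$, where $\tilde U$ is the Fourier transform.
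In the principal axes its leading term is
\begin{equation}\label{f1}
f=\frac{1}{2m}\sum_{\alpha}b_{\alpha}(p_{\alpha}-p'_{\alpha})^{2},\quad
b_{\alpha}=\frac{m}{\hbar^{2}}\int r_{\alpha}^{2}U\,d\mathbf{r}.
\end{equation}
Beyond the Born approximation $b_{\alpha}=12\pi V_{\alpha}$, with the scattering volumes defined by $\tan\delta_{\alpha}\simeq-V_{\alpha}q^{3}$.
The dimensionless constants are $\lambda_{\alpha}=nb_{\alpha}$, where $n$ is the concentration.

Rule (\ref{pauli}) is part of the standard zero-temperature theory, although it has been questioned because of thermal anomalies at very small angles \cite{Chitov}.
For the gas it can be checked directly through second order.
The expansion $A=F-F^{2}+\dots$ contributes $-\av{h^{2}}$ to $A_{*}$.
The other contribution is the second variation of the energy
\begin{equation}
E^{(2)}=\frac14\sum_{1234}|W_{12,34}|^{2}
\frac{n_{1}n_{2}(1-n_{3})(1-n_{4})}{\varepsilon_{1}+\varepsilon_{2}-\varepsilon_{3}-\varepsilon_{4}},
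\end{equation}
where $W$ is the antisymmetrized matrix element.
Terms with $\pp$ and $\pp'$ both incoming or both outgoing vanish as $\pp'\to\pp$.
The remaining terms give
$\sum_{24}|W_{\pp2,\pp'4}|^{2}(n_{2}-n_{4})/(\varepsilon_{4}-\varepsilon_{2})$,
which tends to $\av{h^{2}}/N$ at $\pp_{*}$.
The two contributions to $A_{*}$ cancel.

Our first result is the following.
\emph{Under the three assumptions above, if $\av{h^{2}}\neq0$, then Eq.~(\ref{kin}) has a solution with real $c>w_{*}$, that is, a wave free of Landau damping.}

To prove it, consider
\begin{equation}\label{var}
c=\sup_{u}\frac{\av{wu^{2}}}{\av{u(1-A)u}} .
\end{equation}
This is the top of the spectrum of the self-adjoint operator $(1-A)^{-1/2}w(1-A)^{-1/2}$, which differs from multiplication by $w$ by a compact operator.
A compact perturbation preserves the essential spectrum \cite{Reed}, so any spectral point above $w_{*}$ is an isolated eigenvalue.
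It is therefore enough to find $u$ with
\begin{equation}
Q[u]\equiv\av{Du^{2}}-\av{uAu}<0 .
\end{equation}

Take a patch of radius $r$ around $\pp_{*}$.
Put $u_{0}=Z^{-1}(D+\zeta)^{-1}$ on the patch and $u_{0}=0$ elsewhere, where $\zeta>0$ and $Z$ is fixed by $\av{u_{0}}=1$.
Near a maximum $D\le \mathrm{const}\,|\pp-\pp_{*}|^{2}$, and the surface has dimension at most two.
Hence $Z\to\infty$ as $\zeta\to0$, and $\av{Du_{0}^{2}}\le1/Z\to0$.
The Cauchy--Schwarz inequality then gives $\av{Du_{0}h}\to0$.
Next let $r\to0$.
Since $u_{0}$ is a nonnegative unit weight concentrating at $\pp_{*}$, regularity gives $\av{u_{0}Au_{0}}\to A_{*}=0$ and $\av{u_{0}Ah}\to\av{h^{2}}$.
Consequently,
\begin{equation}
Q[u_{0}+th]\to-2t\av{h^{2}}+t^{2}Q[h].
\end{equation}
This is negative for small $t>0$, which completes the proof.

For a single Fermi sphere with isotropic interaction, $h=0$ is equivalent to $F=0$.
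Thus \emph{a stable, isotropic, fully polarized Fermi liquid has undamped sound if and only if its Landau function is not identically zero.}
In an imbalanced isotropic mixture it suffices that the amplitude between the two spin states is nonzero.
This includes a normal polarized phase at unitarity, where perturbation theory is not available.

Let us locate the hydrodynamic models within this result.
On a single sphere put $x=w/w_{*}$, $s=c/w_{*}$, $F=\sum F_{l}P_{l}$, and $z_{l}=1+F_{l}/(2l+1)>0$.
The expansion $\nu=\sum_{l}\sqrt{(2l+1)/z_{l}}\,y_{l}P_{l}(x)$ turns the Landau equation into
\begin{align}
sy_{l}&=J_{l-1}y_{l-1}+J_{l}y_{l+1},\label{chain}\\
J_{l}^{2}&=\frac{(l+1)^{2}z_{l}z_{l+1}}{(2l+1)(2l+3)},\qquad J_{-1}=0 .\nonumber
\end{align}
The equations with $l=0,1,2$ are the continuity equation, the Euler equation, and the traceless part of the PTEE.
Closure at rank $L$ sets $y_{L+1}=0$.

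The largest speed $c_{L}$ of the closed system is the maximum of the quotient (\ref{var}) over polynomials in $x$ of degree at most $L$.
Hence $c_{L}$ does not decrease with $L$, and it converges to the supremum $c$ over axially symmetric functions.
The trial function used above is axially symmetric, so $c>w_{*}$.
If $c_{L}=c_{L+1}$, the system of rank $L+1$ would have an eigenvector with $y_{L+1}=0$.
Running Eq.~(\ref{chain}) downward would make that vector zero.
Therefore,
\begin{equation}\label{order}
c_{1}<c_{2}<c_{3}<\dots,\qquad \lim_{L\to\infty}c_{L}=c>w_{*} .
\end{equation}
Running Eq.~(\ref{chain}) upward shows that $y_{0}\neq0$ for the limiting mode.
So this wave modulates the concentration at any coupling strength.

For $\lambda_{\alpha}=\lambda$, Eq.~(\ref{f1}) and $N=3nm/p_{F}^{2}$ give $F_{0}=-F_{1}=3\lambda$ and $w_{*}=v_{F}(1+\lambda)$ to first order.
Then $c_{1}^{2}=w_{*}^{2}J_{0}^{2}$ and $c_{2}^{2}=w_{*}^{2}(J_{0}^{2}+J_{1}^{2})$ become
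\begin{equation}\label{c12}
c_{1}^{2}=\frac{v_{F}^{2}}{3}(1+4\lambda),\quad
c_{2}^{2}=\frac{3v_{F}^{2}}{5}\Bigl(1+\frac83\lambda\Bigr).
\end{equation}
These are the two isotropic spectra of Ref.~\cite{Andreev1}, with $\lambda$ in place of $\Lambda$.
(The normalizations differ: with $g_{2}=\int r^{2}Ud\mathbf{r}$, Eq.~(\ref{f1}) gives $\lambda=g_{2}mn/3\hbar^{2}$, one third of the $\Lambda$ defined there.)
They are the first two lower bounds in the sequence (\ref{order}).

Next we calculate the speed itself in three dimensions, for any Fermi surface on which $\pp_{*}$ is a unique nondegenerate maximum of $w$.
Define $R$ by
\begin{equation}\label{split}
A(\pp,\pp')=h(\pp)+h(\pp')+R(\pp,\pp').
\end{equation}
By Eq.~(\ref{pauli}), $h$ vanishes at $\pp_{*}$, and $R$ vanishes when either argument equals $\pp_{*}$.
The coupling strength is measured by the norm
\begin{equation}\label{M}
M^{2}=\av{h^{2}D^{-3/2}}+\av{\av{R^{2}(DD')^{-3/2}}},
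\end{equation}
where $D'=D(\pp')$ and the double bracket integrates over both momenta.
It is finite for every twice continuously differentiable amplitude, since then $h^{2}\le \mathrm{const}\,D$ and $R^{2}\le \mathrm{const}\,DD'$.
In the applications, higher orders of perturbation theory are taken to be small in this norm.

Write $c=w_{*}(1+\epsilon)$ with $\epsilon>0$, and introduce
\begin{equation}\label{X}
G=\frac{1+\epsilon}{D+\epsilon},\qquad
X_{ab}=\sum_{j=0}^{\infty}\av{a\,G(RG)^{j}b},
\end{equation}
where $a$ and $b$ stand for the functions $1$ or $h$.
Our second result is that
\emph{for $M<1/3$ and $h\ne0$ there is exactly one mode with $c>w_{*}$, and it obeys the exact dispersion equation}
\begin{equation}\label{disp}
(1-X_{1h})^{2}=X_{11}X_{hh}.
\end{equation}

Indeed, $G\le2/D$ and $D\le2$ imply $\|G^{1/2}RG^{1/2}\|\le\sqrt8M<1$, so the series (\ref{X}) converge.
Since $1/G=1-w/c$, Eq.~(\ref{kin}) is equivalent to $u=G(\mu_{h}+\mu_{1}h+Ru)$, with $\mu_{1}=\av{u}$ and $\mu_{h}=\av{hu}$.
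Iteration gives $u=\sum_{j}G(RG)^{j}(\mu_{h}+\mu_{1}h)$.
Taking the two averages, we find
\begin{equation}
\mu_{1}=X_{11}\mu_{h}+X_{1h}\mu_{1},\quad
\mu_{h}=X_{1h}\mu_{h}+X_{hh}\mu_{1}.
\end{equation}
The solvability condition is Eq.~(\ref{disp}).

Existence has already been proved.
Suppose there were two independent modes with speeds at least $c>w_{*}$.
The form $\av{u^{2}/G}-\av{uAu}$ would be nonpositive on their span, which contains a nonzero $u$ with $\av{u}=0$.
For this $u$, Eq.~(\ref{split}) gives $\av{uAu}=\av{uRu}<\av{u^{2}/G}$, a contradiction.

Equation (\ref{disp}) can be solved explicitly as $M\to0$.
Its only singular term is the $j=0$ term of $X_{11}$,
\begin{equation}\label{log}
\av{G}=\sigma\ln(C/\epsilon)+o(1),\qquad\epsilon\to0,
\end{equation}
where $\sigma$ and $C$ depend only on the Fermi surface and the velocities.
For a sphere or an ellipsoid with quadratic dispersion, $\av{G}=\frac s2\ln\frac{s+1}{s-1}$, so $\sigma=1/2$ and $C=2$.

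To control the other terms, write $h=D^{3/4}\tilde h$ and $R=D^{3/4}\tilde RD^{3/4}$, with $\|\tilde h\|,\|\tilde R\|\le M$.
Then $G$ enters them only as the end vector $D^{3/4}G$ or as the multiplier $D^{3/2}G$.
The weight of the region $D<t$ is at most $\mathrm{const}\cdot t$.
Hence the end vector is bounded in mean square and the multiplier is bounded pointwise, uniformly in $\epsilon$.
It follows that $X_{1h}=O(M)$, $X_{hh}=O(M^{2})$, and $Y\equiv X_{11}-\av{G}=O(M)$.
Equation (\ref{disp}) now requires $\av{G}\ge \mathrm{const}/M^{2}$, so $\epsilon$ is exponentially small.

Moreover, $|G-1/D|\le\epsilon/[D(D+\epsilon)]$.
The end vector and the multiplier therefore differ from their values at $\epsilon=0$ by $O(\epsilon^{1/4})$ and $O(\epsilon^{1/2})$ in the same norms.
So $G$ may be replaced by $1/D$ in $X_{1h}$, $X_{hh}$ and $Y$, with an exponentially small error.
Define
\begin{equation}\label{g}
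g=\av{h^{2}/D},\qquad \eta=h/D,
\end{equation}
and let $g\ge\mathrm{const}\cdot M^{2}$, as in all the examples below.
Then
\begin{align}
\frac{c}{w_{*}}-1&=C\,e^{-\Xi/\sigma}\,[1+o(1)],\label{main}\\
\Xi&=\biggl[\frac{(1-X_{1h})^{2}}{X_{hh}}-Y\biggr]_{G=1/D}.\nonumber
\end{align}
This fixes both the exponent and the prefactor through convergent series in the amplitude.

The first terms are $X_{1h}=\av{\eta}+O(M^{2})$ and $X_{hh}=g+\av{\eta R\eta}+O(M^{4})$.
Using $\av{\eta A\eta}=2g\av{\eta}+\av{\eta R\eta}$, we obtain
\begin{equation}\label{Xi}
\Xi=\frac1g-\frac{\av{\eta A\eta}}{g^{2}}+O(1).
\end{equation}
The leading exponent is a second-order effect, yet it requires only the first-order amplitude.

Suppose that rule (\ref{pauli}) failed at third order.
Applying the splitting (\ref{split}) to $A-A_{*}$ gives Eq.~(\ref{disp}) with $X_{hh}$ replaced by $X_{hh}+A_{*}$.
For $A_{*}=O(M^{3})$ its right-hand side still grows from $O(M^{2})$ to infinity as $\epsilon\to0$.
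So the root persists, and the term $1/g$ is unchanged.
The leading exponents thus rely only on the part of the rule verified above.
In contrast, the mean-field approximation has $A_{*}\simeq-\av{h^{2}}$, an error of the same order as $g$.

An independent check is provided by the two-dimensional gas of dipoles with dipolar length $r_{*}$ and tilt $\theta_{0}$.
Its first-order amplitude is \cite{Lu2}
$h=2k_{F}r_{*}|\sin\frac\varphi2|\,[P_{2}(\cos\theta_{0})+\frac12\sin^{2}\theta_{0}\cos(\varphi+2\varphi_{k})]$,
where $\varphi_{k}$ is the direction of the wave and $\varphi$ is measured from it.
Equation (\ref{g}) gives $g=2(k_{F}r_{*})^{2}[P_{2}^{2}+\frac18\sin^{4}\theta_{0}]$.
The lowest order of Eq.~(\ref{disp}) is $g\av{G}=1$.
Used formally with $\av{G}\simeq(2\epsilon)^{-1/2}$, it yields $\epsilon=g^{2}/2$.
This is exactly the result obtained in Ref.~\cite{Lu2} from the second-order Landau function.

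Consider now the isotropic $p$-wave gas.
Here $h=3\lambda(1-x)$ and $g=9\lambda^{2}$, for either sign of $\lambda$.
The mean-field value $g-\av{h^{2}}=-3\lambda^{2}$ is negative, consistent with the finding of Ref.~\cite{Ding} that second order is needed.

Equation (\ref{Xi}) goes one order further with no new diagrams.
Write the full amplitude as $A_{0}(1-\cos\theta)+B(\theta)$, where $\theta$ is the angle between the momenta and $A_{0}=F_{0}/(1+F_{0})$.
Then $\av{B}=0$ and $B(0)=0$.
Let $M_{B}\ll|A_{0}|$ be the norm (\ref{M}) of $B$.
We have $g=A_{0}^{2}+\av{B^{2}/D}$ and $\av{\eta A\eta}=A_{0}^{3}+O(A_{0}^{2}M_{B})$, so
\begin{equation}\label{iso}
\ln\frac1\epsilon=\frac{2}{F_{0}^{2}}+\frac{2}{F_{0}}
+O\Bigl(1+\frac{M_{B}^{2}}{F_{0}^{4}}\Bigr).
\end{equation}
Here $F_{0}$ is the full Landau parameter, fixed by the compressibility and the effective mass.
Away from resonance, $B$ starts with the effective-range term, of relative order $k_{F}^{2}$, so $M_{B}=O(|\lambda|^{5/3})$.
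The remainder is then $O(|\lambda|^{-2/3})$, smaller than both displayed terms.

Next let the constants $\lambda_{\alpha}$ be different.
By Eq.~(\ref{f1}), the quasiparticle energy is $\sum_{\alpha}(1+\lambda_{\alpha})p_{\alpha}^{2}/2m$ plus a constant.
The equilibrium Fermi surface is thus an ellipsoid.
Rescaling maps it to a sphere of unit vectors $\mathbf{e}$ with uniform weight.
To leading order, $D=1-\hat{\mathbf{k}}\cdot\mathbf{e}$ and $h=\frac32\sum_{\alpha}\lambda_{\alpha}(e_{\alpha}-\hat k_{\alpha})^{2}$.

Put $\hat{\mathbf{k}}-\mathbf{e}=2\sqrt\tau\,\mathbf{t}$ with $|\mathbf{t}|=1$, so that $\hat{\mathbf{k}}\cdot\mathbf{t}=\sqrt\tau$.
Let $\lambda_{ij}$ be the components of the tensor $\mathrm{diag}(\lambda_{\alpha})$ in a frame with axis 3 along $\hat{\mathbf{k}}$.
Then $D=2\tau$, $h=6\tau\lambda_{ij}t_{i}t_{j}$, and the weight is $d\tau\,d\varphi/2\pi$.
We find $\ln(1/\epsilon)\simeq2/g$, with
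\begin{align}
g&=18\int_{0}^{1}\tau\,d\tau\int_{0}^{2\pi}\frac{d\varphi}{2\pi}(\lambda_{ij}t_{i}t_{j})^{2}\nonumber\\
&=3(\lambda_{13}^{2}+\lambda_{23}^{2}+\lambda_{33}^{2})
+\tfrac38(\lambda_{11}+\lambda_{22}+2\lambda_{33})^{2}\nonumber\\
&\quad+\tfrac{3}{16}(\lambda_{11}-\lambda_{22})^{2}+\tfrac34\lambda_{12}^{2}.\label{gan}
\end{align}
This form is positive definite.
The wave therefore propagates in every direction, even if only one orbital channel interacts or the constants have opposite signs.

For partial polarization, fix $q=k_{\downarrow}/k_{\uparrow}$ with $0<q<1$, and let $a_{s}$ be the $s$-wave scattering length.
To first order, $h=0$ on the majority sheet and $h=2k_{\uparrow}a_{s}/\pi$ on the minority sheet.
The minority sheet has weight $q$, and $D=1-q\cos\theta$ on it.
Since $\sigma=1/2$, Eqs.~(\ref{g})--(\ref{Xi}) give
\begin{equation}\label{partial}
\ln\frac1\epsilon\simeq\frac{\pi^{2}}{(k_{\uparrow}a_{s})^{2}}
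\biggl[\ln\frac{1+q}{1-q}\biggr]^{-1}
\end{equation}
for either sign of $a_{s}$.
The mean-field approximation would subtract $2q$ from the logarithm in the brackets, removing its whole leading term at strong polarization.

We turn to the measurement of the interaction constants.
Equation (\ref{main}) shows that $c=w_{*}$ to every power of the coupling.
For the isotropic gas this means $c=p_{F}/m^{*}$, where $m^{*}$ is the effective mass.
For the ellipsoid, $w_{*}^{2}=(2E/m)\sum_{\alpha}(1+\lambda_{\alpha})\hat k_{\alpha}^{2}$.
The Fermi energy $E$ follows from the enclosed volume: $2mE=p_{F}^{2}\prod_{\alpha}(1+\lambda_{\alpha})^{1/3}$.
To first order, the spectrum which replaces Eq.~(\ref{c12}) is
\begin{equation}\label{speed}
\omega^{2}=v_{F}^{2}k^{2}\Bigl[1+\sum_{\alpha}\lambda_{\alpha}\bigl(\hat k_{\alpha}^{2}+\tfrac13\bigr)\Bigr].
\end{equation}
It reduces to $c^{2}=v_{F}^{2}(1+2\lambda)$ in the isotropic case.
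The speeds $c_{\alpha}$ along the principal axes determine all three constants:
\begin{equation}\label{inv}
\lambda_{\alpha}=\Delta_{\alpha}-\frac16\sum_{\beta}\Delta_{\beta},\qquad
\Delta_{\alpha}=\frac{c_{\alpha}^{2}}{v_{F}^{2}}-1 .
\end{equation}

This measurement does not require resolving the pole from the continuum.
For example, add an external potential to $F\nu$ in the isotropic Landau equation and iterate once.
The density response is $N[\Omega+3\lambda(1-s^{2})\Omega^{2}]$, where $\Omega=\av{x/(s-x+i0)}$.
The correction vanishes at $s=1$.
Hence, to first order, the dynamic structure factor keeps its step at $\omega=w_{*}k$, and the position of the step gives the same speed.

Finally, consider a cigar-shaped trap, uniform along the principal axis $z$, at frequencies far below the transverse frequency $\omega_{\perp}$.
Any number of transverse orbitals $\phi_{j}(\bm\rho)$ may be occupied, and we work to first order in the interaction.
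The Fermi surface is now a finite set of points $\pm p_{j}$, so the Landau equation is a matrix problem.
Its largest unperturbed eigenvalue belongs to the lowest orbital and is nondegenerate.
The first-order shift due to $F$ is proportional to the diagonal element, which vanishes by antisymmetry.
Only the change of the quasiparticle velocity remains.

The momentum-dependent part of the pair energy is $(b_{z}/2m)(p-p')^{2}\int|\phi_{0}\phi_{j}|^{2}d\bm\rho$.
Summing over occupied states and differentiating with respect to $p$, we obtain the speed of the fastest branch,
\begin{equation}\label{trap}
c=\frac{\pi\hbar n_{0}}{m}\Bigl[1+b_{z}\int|\phi_{0}(\bm\rho)|^{2}\,n(\bm\rho)\,d\bm\rho\Bigr].
\end{equation}
Here $n_{0}$ is the line density in the lowest orbital and $n(\bm\rho)$ is the total concentration.
With one occupied orbital the bracket equals $1+b_{z}n_{0}/2\pi a_{\perp}^{2}$, where $a_{\perp}^{2}=\hbar/m\omega_{\perp}$.
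This is the first-order value for hard rods whose length is the known one-dimensional scattering length $3V_{z}/a_{\perp}^{2}$ \cite{Granger}.
Aligning the trap with each principal axis selects one constant at a time.

These results refer to an equilibrium normal state.
They do not cover a superfluid phase, or a Fermi surface held out of equilibrium.
At weak coupling, a small temperature or a finite wave vector masks the separation $\epsilon$.
The practical observables are then the speeds (\ref{speed}) and (\ref{trap}).

In summary, the Pauli sum rule and stability guarantee undamped sound in polarized Fermi liquids whenever the fastest quasiparticle interacts, at any coupling strength and for any smooth Fermi surface.
For the Fermi sphere, the Euler and pressure tensor models give the first two terms of an increasing sequence of lower bounds on its speed.
At weak coupling the mode is unique and is given by Eq.~(\ref{main}), with the explicit exponents (\ref{iso})--(\ref{partial}).
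Its speed equals that of the fastest quasiparticle to all orders, which leads to the formulas (\ref{inv}) for the interaction constants.

\end{document}
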